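\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Residue expansions for renewal functions]{Residue expansions for the renewal function of an arbitrary light-tailed distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a distribution on $[0,\infty)$ whose moment generating function $g$ is finite near $0$. We expand its renewal function over the roots of $g(z)=1$, with an exponentially small remainder and with no regularity or non-lattice assumption. Infinitely many roots may contribute, and the series of grouped residues converges at every point. Such an expansion holds even at the abscissa of convergence of $g$, if $g$ is finite and stays away from $1$ on that line. When $\log g(s)=o(s^3)$, the grouped series over all roots equals the renewal function, and the exponent $3$ is optimal. Expansions of ruin probabilities follow.
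\end{abstract}

\subjclass{60K05, 60K10, 42A20}
\keywords{Renewal function, residue expansion, Fourier--Stieltjes coefficients, ruin probability}
\maketitle

\section{Introduction}

Let $F\ne\delta_0$ be a probability distribution on $[0,\infty)$, with renewal function and moment generating function
\[
U(x):=\sum_{n\ge0}F^{*n}([0,x]),\qquad g(z):=\int e^{zy}F(dy).
\]
Throughout, $F$ is light-tailed: $R:=\sup\{r;\ g(r)<\infty\}>0$. We write $S_r:=\{\Re z<r\}$ and call \emph{roots} the solutions of $g(z)=1$ in $S_R$. They all satisfy $\Re z\ge0$.

For strongly non-lattice $F$, Stone \cite{Stone} showed that $U$ approaches its linear asymptote exponentially fast. Dombry and Rabehasaina \cite[Theorem 3]{DR} identified the next terms under the assumption
\begin{equation}\label{A}
\limsup_{\theta\to\pm\infty}\ \sup_{0\le r\le R_0}\frac1{|1-g(r+i\theta)|}<\infty\quad\text{for all }R_0<R.
\end{equation}
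Namely, if $0<R_0<R$ and no root has real part $R_0$, then
\begin{equation}\label{DR}
U(x)=\sum_{\text{roots }z_j\in S_{R_0}}\Res(G_x;z_j)+o(e^{-R_0x}),\qquad G_x(z):=\frac{e^{-xz}}{z(1-g(z))}.
\end{equation}
They proved a separate theorem for lattice distributions.

Expansions of this type are known under other conditions. Sgibnev \cite{Sg} uses Banach algebras and obtains fine remainder estimates. He needs the singular part of some $F^{*n}$ to have a transform smaller than $1$ at $R_0$. The papers \cite{JN,IKM} work with $\limsup_{\theta\to\infty}|g(R_0+i\theta)|<1$. The weakest assumptions that we know of are those of Kolesko, Meiners and Tomic \cite[Theorem 2.3]{KMT}, who also treat systems. They obtain \eqref{DR} with remainder $O(xe^{-R_0x})$ if $R_0<R$, if $S_{R_0}$ contains finitely many roots, and if
\begin{equation}\label{line}
\inf_{\theta\in\R}|1-g(R_0+i\theta)|>0 .
\end{equation}

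In all these results the number of roots is finite, up to periodicity. This excludes every discrete non-lattice distribution, and it excludes the Cantor distribution when $R_0$ is large (Example \ref{ex:cantor}). Infinitely many roots do appear in the explicit formulas of Lapidus and van Frankenhuysen \cite{LvF}, who sum over the poles on one side of a curve called a screen. Their pointwise error term is an absolutely convergent integral along the screen, which in the present setting requires integrating $U$ first. The convergence of the series over \emph{all} roots is an old question, see \cite{Feller,SW,VL}. In the non-lattice case, \cite[Corollary 4]{DR} proves it for meromorphic $g$ with real simple roots, under further conditions.

We show that \eqref{A} can be removed altogether. The only price is that the roots are cut along a staircase arbitrarily close to the line $\Re z=R_0$, and we prove that the line itself does not work in general. Under \eqref{line} it does work, with any number of roots and up to $R_0=R$. We also find the critical order of growth of $g$ for exact expansions.

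Section \ref{sec:res} contains the statements and examples, and Section \ref{sec:ruin} the application to ruin probabilities. The corresponding proofs are in Sections \ref{sec:p2} and \ref{sec:p3}.

\section{Expansions for the renewal function}\label{sec:res}

\subsection{Main results}

Let $\cP$ be the set of poles of $G_x$ in $S_R$; it does not depend on $x$. The residue at $0$ is $x/\mu+\mu_2/(2\mu^2)$, where $\mu,\mu_2$ are the first two moments of $F$. At any other simple root $z_j$ it is $-e^{-xz_j}/(z_jg'(z_j))$. As usual in Fourier inversion, our series represent
\[
U^*(x):=\tfrac12\big(U(x)+U(x-)\big).
\]
By \emph{heights} we mean a sequence $(T_n)_{n\ge0}$ with $n<T_n<n+1$. Given heights and a set $\cZ\subset\cP$, put
\[
\Sigma_\cZ(x):=\lim_{n\to\infty}\ \sum_{z\in\cZ,\ |\Im z|<T_n}\Res(G_x;z)
\]
whenever the limit exists.

\begin{theorem}\label{th:main}
Let $0<R_0<R_1<R$. There are heights and a set $\cZ$, invariant under conjugation, with
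\[
\cP\cap\{\Re z\le R_0\}\subset\cZ\subset\cP\cap S_{R_1},
\]
such that $\Sigma_\cZ(x)$ exists for every $x\ge0$ and
\begin{equation}\label{exp}
U^*(x)=\Sigma_\cZ(x)+o(e^{-R_0x})\quad\text{as }x\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:line}
Let $R_0>0$ satisfy $g(R_0)<\infty$ and \eqref{line}; the value $R_0=R$ is allowed. Let $\cZ=\cP\cap S_{R_0}$. Then, for suitable heights, $\Sigma_\cZ(x)$ exists for every $x\ge0$ and \eqref{exp} holds.
\end{theorem}

When $\cZ$ is finite, $\Sigma_\cZ$ is continuous, and taking right limits replaces $U^*$ by $U$. Hence Theorem \ref{th:line} contains \eqref{DR} and the statement quoted from \cite{KMT}. By Lemma \ref{lem:roots} below, \eqref{A} holds exactly when each $S_{R_0}$, $R_0<R$, contains finitely many roots.

The next result has no remainder and assumes nothing about the roots.

\begin{theorem}\label{th:exact}
Suppose that $R=\infty$ and $\log g(s)=o(s^3)$ as $s\to+\infty$. There are finite sets $\cZ_1\subset\cZ_2\subset\cdots$, invariant under conjugation and with union $\cP$, such that
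\begin{equation}\label{exact}
U^*(x)=\lim_{n\to\infty}\sum_{z\in\cZ_n}\Res(G_x;z)\quad\text{for every }x>0.
\end{equation}
\end{theorem}

The assumption amounts to $y^{-3/2}\log F((y,\infty))\to-\infty$. It covers every distribution with bounded support or with a sub-Gaussian tail.

In Theorem \ref{th:main} one might hope to take $\cZ=\cP\cap S_{R_0}$, at least for almost every $R_0$. In Theorem \ref{th:exact} one might hope to allow any finite order of growth. Neither is possible.

\begin{prop}\label{prop:sharp}
{\rm(i)} There are a distribution with bounded support and a nondegenerate interval $J\subset(0,\infty)$ such that, for every $R_0\in J$ and all heights, the limit $\Sigma_{\cP\cap S_{R_0}}(x)$ fails to exist for almost every $x>0$.

{\rm(ii)} For every $\rho>3$ there is an absolutely continuous distribution with $R=\infty$ and $\log g(s)=O(s^\rho)$ such that, for any finite sets $\cZ_n$ increasing to $\cP$, the sums in \eqref{exact} diverge for almost every $x>0$.
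\end{prop}

We leave open whether $o(s^3)$ can be relaxed to $O(s^3)$.

\begin{remark}\label{rem:def}
Theorems \ref{th:main}--\ref{th:exact} and their proofs apply without change to a defective $F$ with $F((0,\infty))>0$. Then $\cP$ consists of the roots and the point $0$, where the residue is $1/(1-g(0))$.
\end{remark}

Let us explain the difficulty behind Theorems \ref{th:main} and \ref{th:line}. The remainder is an integral of $G_x$ along an unbounded contour. Since $G_x$ decays only like $1/|z|$, cancellation is needed. It would be available if $1/(1-g)$ were the transform of a finite measure. However, the reciprocal of a Fourier--Stieltjes transform that is bounded away from zero need not be one, as Wiener and Pitt \cite{WP} found. We prove that the required cancellation holds nevertheless.

Let $B$ be the Banach algebra of sequences $f(n)=\int e^{iny}\nu(dy)$, $n\in\Z$, where $\nu$ is a complex measure on $\R/2\pi\Z$ and $\|f\|_B$ is its total variation. For any sequence $a$, set
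\[
\sigma_Na(x):=\sum_{0<|n|\le N}\frac{a(n)}ne^{-inx},\qquad \|a\|_*:=\sup_{N\ge1,\ x\in\R}|\sigma_Na(x)|.
\]

\begin{prop}\label{prop:key}
Let $\Phi:\C^m\to\C$ be $C^\infty$ in the real sense, let $f=(f_1,\dots,f_m)\in B^m$, and put $a=\Phi(f)$. Then $\|a\|_*<\infty$, and $\sigma_Na(x)$ converges for every $x$. Moreover, $f\mapsto\Phi(f)$ is continuous from $B^m$ to the seminorm $\|\cdot\|_*$.
\end{prop}

We denote by $\cS$ the algebra of all such sequences $\Phi(f)$. It is invariant under shifts. To prove Theorem \ref{th:main} we choose a screen at random, with probabilities that belong to $\cS$. Proposition \ref{prop:key} controls the mean of the contour integral, and the fluctuation is a random Fourier series.

\subsection{Examples}

\begin{example}
Let $F$ be supported by the integers and let $R_0<R$. By periodicity, \eqref{line} just says that no root has real part $R_0$. For an integer $k\geq0$ and $x=k+\frac12$ we have $U^*(x)=U(k)$ and
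\[
\lim_{n\to\infty}\sum_{|l|\le n}\frac{e^{-x(z+2\pi il)}}{z+2\pi il}=\frac{e^{-kz}}{e^z-1},
\]
locally uniformly off $2\pi i\Z$. So Theorem \ref{th:line} expands $U(k)$ over the residues of $e^{-kz}/((e^z-1)(1-g(z)))$ in one period strip. This is the lattice expansion of \cite[Theorem 1]{DR}.
\end{example}

\begin{example}\label{ex:cantor}
If $F$ is discrete, almost periodicity gives $t_n\to\infty$ with $g(\cdot+it_n)\to g$ locally uniformly. By Hurwitz's theorem there are roots $it_n+o(1)$, so every $S_{R_0}$ with $R_0>0$ contains infinitely many.

The Cantor distribution has $g(z)=\prod_{j\ge1}(1+e^{2z/3^j})/2$. Here $g(z+2\pi i3^n)\to g(2\pi i)g(z)$, and $g(2\pi i)=-\prod_{j\ge1}\cos(2\pi/3^j)\in(0,1)$. If $s>0$ solves $g(2\pi i)g(s)=1$, there are roots $s+2\pi i3^n+o(1)$. Thus \eqref{A} fails, whereas Theorem \ref{th:main} applies for every $R_0$ and Theorem \ref{th:exact} gives an exact series.
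\end{example}

\section{Application to ruin theory}\label{sec:ruin}

Consider a renewal risk model with premium rate $c>0$ and i.i.d.\ pairs $(Z_k,W_k)$ of claims and waiting times. Put $Y_k=Z_k-cW_k$ and assume that $\EE Y_1<0<\PP(Y_1>0)$. With initial reserve $x$, the ruin probability is
\[
\psi(x):=\PP\Big(\sup_{n\ge0}\,(Y_1+\dots+Y_n)>x\Big).
\]
We set $\psi^*(x)=\frac12(\psi(x)+\psi(x-))$. Suppose that $M(z):=\EE e^{zY_1}$ has a positive abscissa of convergence $R$. Let $\mathcal L$ be the set of solutions of the Lundberg equation $M(z)=1$ with $0<\Re z<R$. Let $g_-$ be the moment generating function of the weak descending ladder height, and put
\[
H_x(z):=(1-\psi(0))\,\frac{(1-g_-(z))e^{-xz}}{z(M(z)-1)} .
\]

\begin{cor}\label{cor:ruin}
For $0<R_0<R_1<R$ there are heights and a set $\cZ$ with $\mathcal L\cap\{\Re z\le R_0\}\subset\cZ\subset\mathcal L\cap S_{R_1}$ such that
\[
\psi^*(x)=\lim_{n\to\infty}\sum_{z\in\cZ,\ |\Im z|<T_n}\Res(H_x;z)+o(e^{-R_0x}).
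\]
If $R=\infty$ and $\log M(s)=o(s^3)$, there are finite sets $\cZ_n$ increasing to $\mathcal L$ such that $\psi^*(x)=\lim_n\sum_{z\in\cZ_n}\Res(H_x;z)$ for all $x>0$.
\end{cor}

In the compound Poisson model with intensity $\alpha$,
\[
H_x(z)=\frac{(c-\alpha\EE Z_1)e^{-xz}}{\alpha(\EE e^{zZ_1}-1)-cz}.
\]
The refinement of the Cram\'er--Lundberg approximation in \cite[Section 3.1]{DR} therefore extends to an exact grouped series whenever $\log\EE e^{sZ_1}=o(s^3)$.

\section{Proofs for Section \ref{sec:res}}\label{sec:p2}

\subsection{Proof of Proposition \ref{prop:key}}

The idea that the additive structure of a few frequencies controls distribution functions uniformly goes back to Arak, see \cite{AZ}. We use it in the following form.

\begin{lemma}\label{lem:poly}
Let $d\ge1$, $y\in\R^d$ and $p(n)=\sum_{\varepsilon\in\{-1,0,1\}^d}c_\varepsilon e^{in\,\varepsilon\cdot y}$. With an absolute constant $C$,
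\[
\Big|\sum_{0<|n|\le N}\frac{p(n)}n\Big|\le Cd^2\sup_{n\in\Z}|p(n)|\quad\text{for all }N\ge1.
\]
\end{lemma}

\begin{proof}
Take an even Schwartz function $k$ with $k(0)=1$ whose Fourier transform is supported in $1\le|\omega|\le2$. Then $\varphi(t):=(k(t/2)-k(t))/t$ is an odd Schwartz function. Its transform $\hat\varphi(\omega)=\int\varphi(t)e^{i\omega t}dt$ vanishes at $0$ and at infinity, and $\hat\varphi'$ is supported in $\frac12\le|\omega|\le2$. Hence so is $\hat\varphi$.

Let $2^J\le N<2^{J+1}$. We have
\[
\sum_{j=0}^{J-1}2^{-j}\varphi(2^{-j}n)=\frac{k(2^{-J}n)-k(n)}n,\qquad n\neq0 .
\]
Since $|k(t)-1|\le C|t|$ and $|k(t)|\le C/|t|$, this sequence is within bounded $\ell^1$ distance of $n^{-1}1_{\{0<|n|\le N\}}$. Each of the numbers
\[
I_j:=\sum_{n\in\Z}2^{-j}\varphi(2^{-j}n)p(n),\qquad j\ge0,
\]
is at most $C\sup|p|$ in modulus. It remains to show that at most $Cd^2$ of them are nonzero.

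If $I_j\ne0$, Poisson summation gives a real number $\omega_j$, congruent modulo $2\pi$ to some $\varepsilon\cdot y$, with $2^{-j-1}\le|\omega_j|\le2^{1-j}$. Take $\ell\ge1$ such indices in one class modulo $4$. The corresponding $|\omega_j|$ decrease by factors of at least $4$, and their sum is at most $8/3$. So the $2^\ell$ subset sums of these $\omega_j$ are distinct modulo $2\pi$. Each is congruent to $v\cdot y$ for some $v\in\{-\ell,\dots,\ell\}^d$. Therefore $2^\ell\le(2\ell+1)^d$, which implies $\ell\le Cd^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The series $\sum_{n\geq1}\sin(nt)/n$ converges everywhere and has uniformly bounded partial sums. Consequently, for $f\in B$, the sums $\sigma_Nf(x)$ converge for every $x$, and $\|f\|_*\le C\|f\|_B$. The main point is the estimate
\begin{equation}\label{expf}
\|e^{if}\|_*\le C(1+\|f\|_B)^4\quad\text{for real-valued }f\in B .
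\end{equation}
We prove it with the imaginary Riesz products of Salem and Zygmund \cite{SZ}, taking a Poisson number of factors as in the unbiased estimator of an exponential \cite{BPRF}.

Let $v=\|f\|_B>0$ and $\lambda=1+v$. The polar decomposition of $\nu$ gives a random pair $(Y,\Theta)$ with $f(n)=v\,\EE\cos(nY+\Theta)$. Take independent copies $(Y_j,\Theta_j)$ and an independent Poisson variable $L$ with mean $\lambda^2$. Put
\[
p(n):=\prod_{j=1}^L\big(1+iv\lambda^{-2}\cos(nY_j+\Theta_j)\big).
\]
Then $\EE p(n)=e^{if(n)}$ and $|p(n)|\le(1+\lambda^{-2})^{L/2}$. Apply Lemma \ref{lem:poly} to $p(n)e^{-inx}$, with $d=L+1$. By Cauchy--Schwarz,
\[
\|e^{if}\|_*\le C\big(\EE(L+1)^4\big)^{1/2}\big(\EE(1+\lambda^{-2})^L\big)^{1/2}\le C'\lambda^4,
\]
because the last expectation equals $e$. This is \eqref{expf}.

For general $\Phi$, separate real and imaginary parts, so that $f$ takes values in a compact subset of $\R^{2m}$. We may then assume that $\Phi$ has compact support. Fourier inversion gives a Schwartz function $\phi$ with
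\[
\Phi(f(n))=\int\phi(\xi)e^{i\xi\cdot f(n)}d\xi .
\]
For fixed $\xi$, the sequence $e^{i\xi\cdot f}$ lies in $B$ and depends continuously on $f$. By \eqref{expf}, $\|e^{i\xi\cdot f}\|_*\le C(1+|\xi|)^4$, uniformly for $f$ in a bounded set. All three assertions follow by dominated convergence.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:line}}

Write $D:=1-g$, so that $|D|\ge1-g(-1)>0$ on $\Re z\le-1$. For $\Re z<0$ we have $\int_0^\infty e^{zx}U(x)dx=-1/(zD(z))$. The function $e^{-x}U(x)$ is integrable and locally of bounded variation, so Jordan's inversion theorem gives
\begin{equation}\label{inv}
U^*(x)=\lim_{T\to\infty}P_T(x),\qquad P_T(x):=\frac1{2\pi i}\int_{-1+iT}^{-1-iT}G_x(z)\,dz .
\end{equation}

\begin{lemma}\label{lem:roots}
Let $0<r<R$. The number of roots in $\{\Re z\le r,\ |\Im z-t|\le2\}$ is bounded uniformly in $t\in\R$. For each $\delta>0$, $|D|$ has a positive lower bound on the set of points of $\{\Re z\le r\}$ at distance at least $\delta$ from all roots.
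\end{lemma}

\begin{proof}
The translates $D(\cdot+it)$ form a normal family on $S_R$. No limit of them vanishes identically, by the lower bound on $\Re z\le-1$. If the first claim failed along a sequence $t_n$, Hurwitz's theorem would force a limit to vanish identically. Next, suppose that $D(s_n+it_n)\to0$ with $-1\le s_n\le r$. Along a subsequence, $s_n\to s$ and the translates converge to a function vanishing at $s$. Hurwitz's theorem then gives roots at distance $o(1)$ from $s_n+it_n$.
\end{proof}

For $\zeta$ with $g(\Re\zeta)<\infty$, the sequence $(D(\zeta+ik/2))_{k\in\Z}$ belongs to $B$. By dominated convergence it depends continuously on $\zeta$ in the norm of $B$. Given $c>0$, fix a smooth $\Psi:\C\to\C$ with $\Psi(w)=1/w$ for $|w|\ge c$, and set
\[
a_\zeta(k):=\Psi\big(D(\zeta+ik/2)\big).
\]
We shall also use that, for any sequence $a$,
\begin{equation}\label{red}
\sum_{0<|k|\le N}\frac{a(k)e^{-ikx/2}}{\zeta+ik/2}=-2i\,\sigma_Na(x/2)+\sum_{0<|k|\le N}e_k(\zeta)a(k)e^{-ikx/2},
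\end{equation}
where the $e_k$ are continuous and $e_k(\zeta)=O(k^{-2})$ locally uniformly in $\Re\zeta>0$.

\begin{proof}[Proof of Theorem \ref{th:main}]
There are four steps.

\step1 \emph{Segments on which $D$ is not small.}
Fix $R_2\in(R_1,R)$, and let $M$ bound the number of roots in Lemma \ref{lem:roots} for $r=R_2$. Choose sets $\mathcal R\subset(R_0,R_1)$ and $\mathcal T=-\mathcal T\subset(-\frac12,\frac12)$ with $M+1$ elements each. Put
\[
V_r=r+i[-1,1]\quad(r\in\mathcal R),\qquad H_\tau=[-1,R_1]+i\tau\quad(\tau\in\mathcal T).
\]
Within each family, small neighbourhoods of the segments are disjoint. By Lemma \ref{lem:roots} there is thus $c>0$ such that, for every real $t$, we have $|D|\ge4c$ on some $it+V_r$ and on some $it+H_\tau$.

The function $D$ is Lipschitz on $\Re z\le R_1$. On each segment $I$ of the two families mark the same number of equally spaced points, including the ends. Take so many that, for all $t$, $D(\cdot+it)$ varies by at most $c$ between consecutive marks. Let $\eta:\C\to[0,1]$ be smooth and radial, equal to $0$ for $|w|\le2c$ and to $1$ for $|w|\ge4c$. Define
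\[
w_I(k)=\prod_{\zeta\text{ marked on }I}\eta\big(D(\zeta+ik/2)\big),\qquad
v_r=\frac{w_{V_r}}{\sum_{r'}w_{V_{r'}}},\qquad h_\tau=\frac{w_{H_\tau}}{\sum_{\tau'}w_{H_{\tau'}}}.
\]
The denominators are at least $1$, so $v_r,h_\tau\in\cS$. If $w_I(k)>0$, then $|D|\ge c$ on $ik/2+I$. By symmetry, $v_r(-k)=v_r(k)$ and $h_\tau(-k)=h_{-\tau}(k)$.

\step2 \emph{A random staircase.}
Let $(\xi_k)_{k\ge0}$ be independent, with $\PP(\xi_k=r)=v_r(k)$ for even $k$ and $\PP(\xi_k=\tau)=h_\tau(k)$ for odd $k$. Set $\xi_{-k}=(-1)^k\xi_k$; the same formulas then give the law of $\xi_k$ for $k<0$. For $n\in\Z$ put
\[
r_n=\xi_{2n},\qquad T_n=n+\tfrac12+\xi_{2n+1},
\]
so that $r_{-n}=r_n$ and $T_{-n-1}=-T_n$. Define the oriented segments
\[
\Gamma_{2n}=[r_n+iT_{n-1},\,r_n+iT_n],\qquad\Gamma_{2n+1}=[r_n+iT_n,\,r_{n+1}+iT_n].
\]
They form a staircase, symmetric about the real axis. Almost surely $|D|\ge c$ on it and on all the segments $[-1,R_1]+iT_n$. Let $\cZ$ be the set of poles to its left. This set satisfies the required inclusions.

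Apply the residue theorem between the line $\Re z=-1$ and the staircase, cut at $\Im z=\pm T_n$. For fixed $x$ the two cuts contribute $O(1/n)$, so
\begin{equation}\label{resid}
\sum_{z\in\cZ,\ |\Im z|<T_n}\Res(G_x;z)=P_{T_n}(x)+\frac1{2\pi i}\sum_{|k|\le2n}\int_{\Gamma_k}G_x(z)\,dz+O(1/n).
\end{equation}
By \eqref{inv}, it suffices to find one realization for which the sum on the right converges for all $x\ge0$, with a limit that is $O(e^{-x\min\mathcal R})$. The term $k=0$ satisfies this bound.

\step3 \emph{The mean.}
Call the parity of $k$ together with $(\xi_{k-1},\xi_k,\xi_{k+1})$ the \emph{type} of $k$. There are finitely many types $\gamma$. Each determines the segment $\Gamma_k-ik/2$, which we also denote by $\gamma$. Let $\chi_\gamma(k)$ be the indicator that $k$ has type $\gamma$. Then
\[
\sum_{0<|k|\le N}\int_{\Gamma_k}G_x(z)\,dz=\sum_\gamma\int_\gamma e^{-x\zeta}\sum_{0<|k|\le N}\frac{\chi_\gamma(k)a_\zeta(k)e^{-ikx/2}}{\zeta+ik/2}\,d\zeta .
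\]
By \eqref{red} and dominated convergence, two facts are now enough for each $\gamma$. First, $\sigma_N(\chi_\gamma a_\zeta)$ converges everywhere for almost every $\zeta\in\gamma$. Second, $\int_\gamma\|\chi_\gamma a_\zeta\|_*|d\zeta|<\infty$.

For $k\ne0$ the variables $\xi_{k-1},\xi_k,\xi_{k+1}$ are independent. Hence $\EE\chi_\gamma(k)=p_\gamma(k)$, where $p_\gamma\in\cS$ has one of the forms
\[
\tfrac{1+(-1)^k}2\,h_\tau(k-1)v_r(k)h_{\tau'}(k+1),\qquad\tfrac{1-(-1)^k}2\,v_r(k-1)h_\tau(k)v_{r'}(k+1).
\]
Proposition \ref{prop:key} and the compactness of $\gamma$ give both facts for $p_\gamma a_\zeta$.

\step4 \emph{The fluctuation.}
Let $b_\zeta=(\chi_\gamma-p_\gamma)a_\zeta$ and
\[
M_j(\zeta):=\max_{2^j\le N<2^{j+1}}\ \sup_x\Big|\sum_{2^j\le|k|\le N}\frac{b_\zeta(k)}ke^{-ikx}\Big|,\qquad j\geq0.
\]
Split each sum according to the sign of $k$ and its class modulo $3$. This gives six sums of at most $2^j$ independent centred terms of size $O(2^{-j})$. By Hoeffding's inequality, the whole sum is sub-Gaussian with variance parameter $O(2^{-j})$. Its derivative in $x$ is $O(2^j)$, so restricting $x$ to $4^j$ equally spaced points of a period costs $O(2^{-j})$. We are left with a maximum over at most $8^j$ pairs $(N,x)$. Therefore
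\[
\EE M_j(\zeta)\le C\sqrt{j+1}\;2^{-j/2},
\]
uniformly in $\zeta$. It follows that $\int_\gamma\sum_jM_j(\zeta)|d\zeta|<\infty$ almost surely. This gives both facts for $b_\zeta$, so almost every staircase works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
The function $D$ is uniformly continuous on $-1\le\Re z\le R_0$. By \eqref{line}, $|D|$ is bounded below on some strip $r\le\Re z\le R_0$ with $0<r<R_0$. As in Step 1 above, Lemma \ref{lem:roots} provides heights and $c>0$ such that $|D|\ge c$ on the segments $[-1,R_0]\pm iT_n$ and on the line $\Re z=R_0$.

Put $\Gamma_k=R_0+ik/2+i[-\frac14,\frac14]$. Then \eqref{resid} holds again. Indeed, $G_x$ is continuous up to the line, and moving the ends of the vertical side to $\pm(n+\frac14)$ costs $O(1/n)$. By \eqref{red} and Proposition \ref{prop:key}, the sum of the integrals converges to
\[
ie^{-R_0x}\int_{-1/4}^{1/4}e^{-ixu}K_x(u)\,du,\qquad K_x(u):=\lim_{N\to\infty}\sum_{|k|\le N}\frac{a_{R_0+iu}(k)e^{-ikx/2}}{R_0+iu+ik/2}.
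\]
The continuity assertion of Proposition \ref{prop:key} shows that the family $(K_x)_{x\ge0}$ is bounded and equicontinuous. It is therefore relatively compact in $C([-\frac14,\frac14])$. The Riemann--Lebesgue lemma holds uniformly on such a family, so the integral tends to $0$ as $x\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:exact}}

We need the subharmonic form of the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Hay}. Let $u_1,\dots,u_n$, $n\ge2$, be nonconstant, nonnegative, continuous subharmonic functions on $\C$, and suppose that the sets $\{u_j>0\}$ are disjoint. Then
\begin{equation}\label{DCA}
\liminf_{r\to\infty}\ r^{-n/2}\max_j\max_{|z|=r}u_j(z)>0 .
\end{equation}

Fix $\varepsilon\in(0,\frac12]$. For $A\ge2$ and $\Re z>-2A$ put
\[
E(z):=\frac{e^{\varepsilon z}D(z)}{(z+2A)^{1/2}},\qquad W(z):=\frac{e^{-\varepsilon\Re z}}{|z+2A|^{3/2}|E(z)|}.
\]
Since $g'(-A)\to0$ as $A\to\infty$, we can fix $A$ so that $\Re(E'/E)\ge\varepsilon/2$ on the boundary of $H:=\{\Re z\ge-A\}$. Note that
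\begin{equation}\label{GW}
|G_x(z)|\le2e^{A/\varepsilon}W(z)\quad\text{for }z\in H,\ |z|\ge2A,\ 2\varepsilon\le x\le1/\varepsilon .
\end{equation}
We construct contours along which the integral of $W$ is small. Below, $d^2z$ denotes area.

\step1 \emph{Curves of steepest ascent.}
We use the length--area method, as in the classical proof of the Gross star theorem. For $t>0$, let $z(u,t)$, $0\le u<u_*(t)$, be the maximal solution in $\{E'\ne0\}$ of
\[
\partial_uz=E(z)/E'(z),\qquad z(0,t)=-A+it .
\]
Then $E(z(u,t))=e^uE(-A+it)$. The field points into $H$ along $\partial H$ and is real on the real axis. So for $u>0$ the trajectory stays in $Q:=\{\Re z>-A,\ \Im z>0\}$, and $(u,t)\mapsto z(u,t)$ is injective. Moreover $\partial_tz=i(E'/E)(-A+it)\,\partial_uz$, so the Jacobian is at least $\frac\varepsilon2|\partial_uz|^2$. Hence, for every nonnegative $\varrho\in L^2(H)$,
\[
m_\varrho(t):=\int_0^{u_*(t)}\varrho(z)^2|\partial_uz|^2du\quad\text{is integrable on }(0,\infty).
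\]

First take $\varrho=1/((2+|z|)\log(2+|z|))$. If $m_\varrho(t)$ and $u_*(t)$ are finite, then $\int\varrho|dz|<\infty$ along the trajectory. The trajectory is then bounded and of finite length, and it converges to a zero of $E'$. This can happen for only countably many $t$, because $\arg E$ is constant on trajectories and $\arg E(-A+it)$ is strictly increasing. Thus $u_*(t)=\infty$ for almost every $t$.

Next take $\varrho=|z+2A|^{-3/2}$. For $t\ge1$ we have $1/|E(-A+it)|\le Ct^{1/2}$, so along the trajectory
\[
\int W|dz|\le Ct^{1/2}\int e^{-u}\varrho(z)|\partial_uz|\,du\le C\big(t\,m_\varrho(t)\big)^{1/2}.
\]
As $m_\varrho$ is integrable, there are arbitrarily large $t$ with $u_*(t)=\infty$ for which this is arbitrarily small.

\step2 \emph{Level curves.}
Let $E^\#=|E'|/(1+|E|^2)$. The function $\log(1+|E|^2)$ has Laplacian $4(E^\#)^2$ and is $O((1+|\Re z|)^3)$ on $\Re z\ge-A-1$. Integrate it against the Laplacian of a bump function and use Cauchy--Schwarz. This shows that the integral of $E^\#$ over a unit square of $H$ at abscissa $s$ is $O((1+|s|)^{3/2})$. By the coarea formula,
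\[
\int_1^\infty\Big(\int_{H\cap\{|E|=K\}}W|dz|\Big)\frac{dK}K\le2\int_H\frac{e^{-\varepsilon\Re z}E^\#(z)}{|z+2A|^{3/2}}\,d^2z<\infty .
\]
So there are arbitrarily large regular values $K$ of $|E|$ for which the inner integral is arbitrarily small. Take such a $K$, larger than the supremum of $|E|$ on $-A\le\Re z\le0$.

\step3 \emph{Reaching the real axis.}
A trajectory chosen in Step 1 meets $\{|E|=K\}$ at exactly one point $p$, and does so transversally. Let $\Lambda$ be the component of this level set through $p$. It lies in $\Re z>0$, and it is a Jordan curve on the sphere after adding $\infty$ if necessary. We claim that $\Lambda$ meets the real axis.

If not, $\Lambda$ lies in the open first quadrant, and so does one of its two complementary domains. The trajectory starts outside that domain and enters it at $p$. The open quadrant therefore contains a component of $H\cap\{|E|>K\}$. Its conjugate is a second component. A third contains all large real numbers, since $g(s)\to\infty$. For each of the three, the function equal to $\log|E/K|$ on the component and to $0$ elsewhere is subharmonic on $\C$. Reflection in the imaginary axis gives three more such functions, and the six positivity sets are disjoint. All six functions are $o(|z|^3)$, which contradicts \eqref{DCA}.

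\step4 \emph{Conclusion.}
Follow the trajectory from $-A+it$ to $p$, and then follow $\Lambda$ until it first meets the real axis. This gives a simple arc $\Gamma$, contained in $Q$ apart from its ends, with $t$ arbitrarily large and $\int_\Gamma W|dz|$ arbitrarily small. Since $W$ has a positive lower bound on bounded subsets of $H$, such arcs eventually avoid any given disc $|z|\le L$, $L>2A$. The Jordan curve formed by $\Gamma$, its conjugate and $[-A-it,-A+it]$ then encloses all the poles in that disc.

Shifting the vertical side to $\Re z=-1$ changes its integral by $O(Ae^{A/\varepsilon}/t)$. By \eqref{GW} and the residue theorem, we can therefore arrange that $t\ge1/\varepsilon$ and that the sum of the enclosed residues is within $\varepsilon$ of $P_t(x)$ for all $x\in[2\varepsilon,1/\varepsilon]$. Do this for $\varepsilon=1/(n+1)$, with $L\ge n$ so large that the disc contains $\cZ_{n-1}$, and let $\cZ_n$ be the set of enclosed poles. Then \eqref{inv} gives \eqref{exact}.\qed

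\subsection{Proof of Proposition \ref{prop:sharp}}

Both parts end with the following form of the Cantor--Lebesgue theorem.

\smallskip
\noindent(CL) \emph{Let $t_j\to\infty$, and let $A_j,B_j$ be bounded with $|A_j|+|B_j|\not\to0$. Then $A_je^{-ixt_j}+B_je^{ixt_j}\to0$ only for $x$ in a null set.}

\smallskip
\noindent Indeed, the squared $L^2$ norm on a set $X$ of finite measure is $|X|(|A_j|^2+|B_j|^2)+o(1)$.

\begin{proof}[Proof of {\rm(i)}]
For small $\eta>0$ let $q(z)=\frac14e^z+\eta e^{\sqrt2z}$ and
\[
g=6q^2+8q^3+3q^4+h,\qquad h(z)=p\Big(\frac{e^z-1}z\Big)^2,
\]
where $p\in(0,1)$ is fixed by $g(0)=1$. This defines a distribution with bounded support, and $D=(1+q)^3(1-3q)-h$.

Put $t_n=(2n+1)\pi$ and $Q_n=\{0\le\Re z\le2,\ |\Im z-t_n|\le3\}$. If $\eta$ is small, then for every $n$ the function $1-3q$ has no zero in $Q_n$, and $1+q$ has exactly one, namely
\[
a_n=\log4+it_n+\phi(\eta e^{i\sqrt2t_n}).
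\]
Here $\phi$ is the holomorphic solution of $1-e^\phi+4^{\sqrt2}we^{\sqrt2\phi}=0$ with $\phi(0)=0$. It satisfies $\phi'(0)\ne0$, so $J:=\{\log4+\Re\phi(w);\ |w|=\eta\}$ is a nondegenerate subinterval of $(0,2)$.

On $Q_n$ we have $(1+q)^3(1-3q)=(z-a_n)^3b_n(z)$ with $|b_n|\asymp1$ and $h=O(n^{-2})$. Near $a_n$ we have $|h|\asymp n^{-2}$. Choose $\delta_n$ with $\delta_n^3=h(a_n)/b_n(a_n)$, so that $|\delta_n|\asymp n^{-2/3}$. By Rouch\'e's theorem, for large $n$ the roots in $Q_n$ are three simple ones, $a_n+\delta_n(\omega+o(1))$ with $\omega^3=1$. Their residues are
\[
\frac{(\omega+o(1))\,e^{-xa_n}}{3a_nb_n(a_n)\delta_n^2},
\]
locally uniformly in $x$.

Let $R_0\in J$. For every real $\beta$, there are infinitely many $n\geq1$ for which $n\sqrt2-\beta$ is within $3/n$ of an integer \cite[Theorem 440]{HW}. Hence $\Re a_n-R_0=O(1/n)=o(|\delta_n|)$ along a subsequence. For these $n$, exactly one or two of the three roots lie in $S_{R_0}$. A sum of one or two distinct cube roots of unity has modulus $1$.

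Any sequence of heights has a term in $(t_n-3,t_n-1)$ and a term in $(t_n+1,t_n+3)$. The two corresponding partial sums differ by
\[
n^{1/3}\big(A_ne^{-xa_n}+\bar A_ne^{-x\bar a_n}+o(1)\big),\qquad|A_n|\asymp1 .
\]
By (CL), the partial sums diverge for almost every $x$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We may assume $3<\rho<4$. We build an entire function that is very small along a ray of multiple zeros, and then make it a factor of $1-g$.

\step1 \emph{A Lindel\"of function.}
Let $\Pi_0$ be the canonical product of genus $3$ with zeros $(n-\frac12)^{1/\rho}$, $n\ge1$. Their counting function is $t^\rho+\omega(t)$, where $\omega$ is a periodic function of $t^\rho$ with mean zero. In particular $\int_t^\infty\omega=O(t^{1-\rho})$. Off $[0,\infty)$,
\[
\log\Pi_0(z)=-\int_0^\infty\frac{z^4(t^\rho+\omega(t))}{t^4(t-z)}dt=\frac{\pi(-z)^\rho}{\sin\pi\rho}+P(z)-\int_0^\infty\frac{\omega(t)}{t-z}dt
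\]
with a real polynomial $P$. Put $\Pi=e^{-P}\Pi_0$. For small $\epsilon>0$, as $z\to\infty$,
\begin{align*}
\Pi(z)&=\exp\Big(\frac{\pi(-z)^\rho}{\sin\pi\rho}+O(1/z)\Big),&&|\arg z|\ge\epsilon,\\
\Pi(z)&=(1+e^{2\pi iz^\rho})\exp\Big(\frac{\pi e^{-i\pi\rho}z^\rho}{\sin\pi\rho}+o(1)\Big),&&|\arg z|\le\epsilon .
\end{align*}
The first line follows by integration by parts. In the second, the quotient of $\Pi$ by the main term is holomorphic of order at most $\rho$ in the sector and tends to $1$ on both sides. So the Phragm\'en--Lindel\"of theorem applies.

\step2 \emph{The factor $\Delta$.}
Fix $3\pi/(2\rho)<\theta_2<\theta_3<\pi/2$. For $\delta>0$ put $\theta_1=(\pi/2+\delta)/\rho$ and
\[
a=\frac{\sin\delta}{\cos\rho\theta_2},\qquad A=2\pi(\cos\delta+a\sin\rho\theta_2),\qquad\beta=-2\pi ia\,e^{-i\rho(\theta_2-\theta_1)} .
\]
Take $\delta$ so small that $a>0$, $\Re\beta>0$ and $A>2\pi a/\cos^\rho\theta_3$. Then take an integer $m$ with $e^{m\Re\beta}>3$, and set
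\[
\Delta(z):=\prod_\pm\Pi(m^{-1/\rho}e^{\pm i\theta_1}z)^m\,\Pi(a^{1/\rho}e^{\pm i\theta_2}z).
\]
This function is positive on $\R$. Since $\cos\rho\theta_1+a\cos\rho\theta_2=0$, Step 1 gives the following, where $w=(e^{-i\theta_1}z)^\rho/m$ and $w'=a(e^{-i\theta_2}z)^\rho$:
\begin{equation}\label{Delta}
\Delta(z)=\begin{cases}
1+O(1/z),&|\arg z|>\theta_2,\\
(1+e^{2\pi iw'})(1+o(1)),&\arg z\text{ near }\theta_2,\\
e^{2\pi iw'}(1+o(1)),&\theta_1<\arg z<\theta_2,\\
(1+e^{2\pi iw})^me^{-m\beta w}(1+o(1)),&\arg z\text{ near }\theta_1,\\
e^{Az^\rho}(1+o(1)),&|\arg z|<\theta_1.
\end{cases}
\end{equation}
These estimates are uniform on closed subsectors.

For $y>0$ let $\nu(y)=\frac1{2\pi i}\int(\Delta(z)-1)e^{-yz}dz$, taken upwards along the rays $\arg z=\pm\theta_3$. This function is real and continuous. It is bounded, as one sees by replacing the part $|z|<1/y$ of the contour by a circular arc on the left. Cauchy's formula gives
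\begin{equation}\label{nu}
\Delta(z)=1+\int_0^\infty e^{zy}\nu(y)\,dy,\qquad\Re z<0.
\end{equation}

For large $y$, define $s$ by $A\rho s^{\rho-1}=y$, and replace the part $\Re z<s$ of the contour by a vertical segment. On the part $|\arg z|\ge\pi/(2\rho)$ of this segment, $|\Delta(z)|\le Ce^{2\pi a|z|^\rho}\le Ce^{A's^\rho}$ with $A'<A$. On the rest, $\Re z^\rho$ has a unique maximum, at $z=s$, and this maximum is nondegenerate. Laplace's method gives
\[
\nu(y)\sim c\,s^{1-\rho/2}e^{-(\rho-1)As^\rho}\quad\text{with }c>0.
\]
Thus \eqref{nu} holds on all of $\C$. Moreover $\nu$ is positive on some $[y_0,\infty)$ and is asymptotic to a decreasing function.

\step3 \emph{Positivity.}
We multiply by a suitable transform, in the spirit of the theorem of Poincar\'e and P\'olya on positive polynomials. Choose $b>0$ so large that $\int_0^\infty e^{-bt}|\nu(t)|dt<1$ and $\int_v^\infty e^{bt}\nu(t)dt>0$ for all $v\in[0,y_0]$. Put
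\[
k(y)=e^{by(1-y/N)}1_{[0,N]}(y),\qquad h=k+k*\nu .
\]
Let $N\to\infty$ and $y_N\in[0,N+y_0]$. By dominated convergence, every limit point of $h(y_N)/k(\min(y_N,N))$ has one of the forms
\[
1+\int_0^ve^{-bt}\nu(t)dt\ \ (v\ge0),\qquad\Delta(s)\ \ (-b\le s\le b),\qquad\int_v^\infty e^{b(t-v)}\nu(t)dt\ \ (0\le v\le y_0).
\]
These correspond to $y_N$ bounded, to $y_N\to\infty$ with $y_N\le N$, and to $y_N>N$. All are positive. So we can fix $N\ge1$ such that $h$ has a positive lower bound on $[0,N+y_0]$. On $[N+y_0,\infty)$ the function $h$ is continuous and positive, and $h\ge\nu/2$ eventually. Hence $f:=Kh-\nu\ge0$ for a large constant $K$.

With the notation $\hat f(z)=\int e^{zy}f(y)dy$, we have $1-\hat f=\Delta\cdot(1-K\hat k)$. Choose $\sigma\in\R$ with $\hat f(\sigma)=1$ and let $F(dy)=e^{\sigma y}f(y)dy$. Then $g(z)=\hat f(z+\sigma)$ and $\log g(s)=O(s^\rho)$.

\step4 \emph{The residues.}
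Up to the factor $e^{\sigma x}$, the residues of $G_x$ are those of
\[
\frac{e^{-xz}}{(z-\sigma)\Delta(z)(1-K\hat k(z))}.
\]
Integration by parts shows that $\hat k(z)-(e^{Nz}-1)/z$ and $\hat k'(z)-Ne^{Nz}/z$ are both $O((1+|e^{Nz}|)/|z|^2)$. At the large zeros of $1-K\hat k$ we thus have $Ke^{Nz}\sim z$, $K\hat k'(z)\to N$ and $\Delta(z)\to1$. Their residues are $O(|z|^{-1-x/N})$. These are absolutely summable for $x>0$, because $\hat k$ has exponential type. By \eqref{Delta}, the residues on the rays $\arg z=\pm\theta_2$ are $O(e^{-x\Re z})$, and they are absolutely summable too.

There remain the points $z_n=e^{i\theta_1}(m(n-\frac12))^{1/\rho}$ and their conjugates. The substitution $u=e^{2\pi iv}$ gives
\[
\Res\Big(\frac{e^{m\beta v}}{(1-e^{2\pi iv})^m};0\Big)=\frac{(-1)^m}{2\pi i}\binom{m\beta/(2\pi i)-1}{m-1},
\]
which is nonzero because $\Re\beta\neq0$. Integrate over the circle $|w-n+\frac12|=\frac14$, whose diameter in the $z$-plane tends to $0$. By \eqref{Delta}, the residue at $z_n$ is $C_ne^{-xz_n}(1+o(1))$, locally uniformly in $x$, where
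\[
C_n=c'z_n^{1-\rho}e^{-Nz_n+m\beta n},\qquad c'\ne0 .
\]
Note that $z_{n+1}-z_n\to0$ and $|C_{n+1}/C_n|\to e^{m\Re\beta}>3$.

Let finite sets $\cZ_j$ increase to $\cP$. Let $n=n_j$ be the largest index such that $z_n$ or $\bar z_n$ lies in $\sigma+\cZ_j$. Divide the contribution of the rays $\arg z=\pm\theta_1$ by $|C_n|e^{-x\Re z_n}$, which tends to infinity. By the geometric growth of the terms, the quotient is
\[
A_je^{-ix\Im z_n}+B_je^{ix\Im z_n}+o(1),
\]
where $A_j,B_j$ are bounded and do not depend on $x$. The last term dominates, so $\liminf\max(|A_j|,|B_j|)\ge1-\sum_{l\ge1}3^{-l}=\frac12$. By (CL), the sums diverge for almost every $x>0$.
\end{proof}

\section{Proofs for Section \ref{sec:ruin}}\label{sec:p3}

\begin{proof}[Proof of Corollary \ref{cor:ruin}]
Let $F$ be the law of the strict ascending ladder height. It is defective, with mass $p=\psi(0)\in(0,1)$. Let $F_-$ be the law of the weak descending ladder height and $F_Y$ that of $Y_1$. We use three classical identities \cite[Chapter VIII]{Asm}:
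\begin{gather*}
\psi=1-(1-p)U,\qquad F=\Big(F_Y*\sum_{n\ge0}F_-^{*n}\Big)\Big|_{(0,\infty)},\\
\delta_0-F_Y=(\delta_0-F)*(\delta_0-F_-).
\end{gather*}
For $\Re z>0$ we have $|g_-(z)|<1$. The second identity gives $M(s)-1\le g(s)\le M(s)/(1-g_-(s))$ for $s>0$. So $g$ and $M$ have the same abscissa of convergence, and the growth assumption passes from $M$ to $g$.

The third identity gives $1-M=(1-g)(1-g_-)$ for $0<\Re z<R$. Since $|g|\le p<1$ on $\Re z\le0$, the set of roots is $\mathcal L$, and $H_x=-(1-p)G_x$. Now apply Theorems \ref{th:main} and \ref{th:exact} in the form of Remark \ref{rem:def}. The residue $1/(1-p)$ at $0$ cancels the constant $1$ in the first identity.

In the compound Poisson model $F(dy)=\frac\alpha c\PP(Z_1>y)\,dy$, which gives the stated form of $H_x$.
\end{proof}

\end{document}
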